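# Kramers-Kronig relations on a finite frequency band and the limit of their accuracy in heterogeneous media

Claude

*Autonomous unpublished manuscript*

## Abstract

The apparent conductivity and permittivity of a heterogeneous medium are linked by Kramers-Kronig relations, but these relations involve all frequencies, whereas measurements cover a finite band. Here, we show that exact relations exist on any band when the response of the medium is a superposition of relaxations. They take the form of a discrete Hilbert transform, and they give a necessary and sufficient test of consistency. We then determine the smallest worst-case error with which any method can deduce the variations of one parameter from the other, measured with precision $\delta$. This error is asymptotic to $C/\ln(1/\delta)$. We give the constant $C$ explicitly, together with a linear formula that attains it. We illustrate these results with media of constant permittivity and with power-law media, including the Warburg admittance.

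## 1 Introduction

Composite materials and biological tissues are described at large scales by an apparent conductivity $\sigma_A$ and an apparent permittivity $\varepsilon_A$. In neural tissue, measurements of their frequency dependence disagree with one another [1–4], so it is important to know which measurements are internally consistent. Bédard and Destexhe [5] deduced from causality that the variations of $\sigma_A$ and $\omega\varepsilon_A$ form a Hilbert transform pair, and proposed this as a test. However, the Hilbert transform requires data at all frequencies.

Several studies have addressed this difficulty. Milton, Eyre and Mantese [6] bounded the dispersion on a band from the absorption on that band and a few values of the dispersion. Other approaches use singular-value expansions [7], or subtractions with a bound on the truncation error [8]. When both parts of the response are measured, Grabovsky and Hovsepyan [9] bounded the error of extrapolation by a power of the noise.

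For superpositions of relaxations, one part of the response determines the relaxation spectrum by analytic continuation [10]. In practice, one fits relaxations to one part and predicts the other [11, 12]. Grabovsky [13] gave a certified fit to complex data, using the Nevanlinna-Pick criterion. Positivity of the spectrum has also been used to bound the error of conversion formulas, by Schwarzl [14] and recently, through convex optimization, by Jay and Saccardi [15]. To our knowledge, this literature contains neither an explicit Hilbert transform pair confined to the measured band, nor the best accuracy with which one part can be predicted from the other.

Here, we obtain both (Results 1 and 3). We also derive the corresponding test of consistency (Result 2), and the exact order of the uncertainty for power-law media (Result 4).

## 2 Theory

We first specify the class of media. We then derive the relations on a finite band, and finally include measurement errors.

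### 2.1 General framework

We work within the electric quasi-static approximation. Consider a sample with bounded local parameters $\sigma(\vec r)\ge0$ and $\varepsilon(\vec r)\ge\varepsilon_o>0$, and with arbitrary microstructure. At the complex frequency $s$, the potential obeys $\nabla\cdot[(\sigma+s\varepsilon)\nabla V]=0$. We impose $V=0$ and $V=1$ on two electrodes, and no current through the rest of the boundary. Multiplying by $\bar V$ and integrating shows that the admittance is, up to a positive geometric factor,

$$\gamma(s)=\iiint(\sigma+s\varepsilon)\,|\nabla V|^2\,d^3r .$$

For $s=|s|e^{i\varphi}$ with $|\varphi|<\pi$, the real part of $e^{-i\varphi/2}(\sigma+s\varepsilon)$ is at least $|s|\varepsilon_o\cos(\varphi/2)$. By the Lax-Milgram theorem, $V$ and the current $\gamma$ are holomorphic outside $(-\infty,0]$. Moreover, $\gamma>0$ for $s>0$, and $\operatorname{Im}\gamma\ge0$ for $\operatorname{Im}s>0$. Every function with these three properties has the form [16, Theorem 6.2]

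$$\gamma(s)=\sigma_0+\varepsilon_\infty s+\int_{(0,\infty)}\frac{s}{s+\lambda}\,d\mu(\lambda),\tag{1}$$

where $\sigma_0,\varepsilon_\infty\ge0$ and $\mu$ is a positive measure with $\int d\mu/(1+\lambda)<\infty$. This argument is classical for composites [17].

We call a medium *relaxational* if its admittance has the form (1). The class also contains the Debye, Cole-Cole and Warburg laws. As in [5], we write $\gamma(i\omega)=\sigma_A+i\omega\varepsilon_A$. Setting $B=\omega\varepsilon_A$, we have

$$\sigma_A=\sigma_0+\int\frac{\omega^2\,d\mu}{\lambda^2+\omega^2},\qquad B=\omega\varepsilon_\infty+\int\frac{\omega\lambda\,d\mu}{\lambda^2+\omega^2}.\tag{2}$$

### 2.2 Apparent conductivity and permittivity on a finite band

#### 2.2.1 General expressions

Let the band be $0<\omega_1\le\omega\le\omega_2$, with $\omega_1<\omega_2$. We set

$$k'=\frac{\omega_1}{\omega_2},\qquad k=\sqrt{1-k'^2},\qquad K=K(k),\qquad K'=K(k'),\qquad \ell=\frac{\pi K'}{K},$$

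where $K(\cdot)$ is the complete elliptic integral of the first kind. All Jacobi functions below have modulus $k$. We introduce two angles $\psi,\theta\in[0,\pi]$ by

$$\omega=\frac{\omega_1}{\operatorname{dn}v},\quad v=\frac{K\psi}{\pi};\qquad\quad \lambda=\omega_1\frac{\operatorname{sn}y}{\operatorname{cn}y},\quad y=\frac{K\theta}{\pi}.\tag{3}$$

Thus $\psi$ runs over the band, and $\theta$ runs over all relaxation rates from $0$ to $\infty$. These variables come from the classical conformal map of a quadrant onto a rectangle; a related map is used in [9]. We denote the band average by $\langle X\rangle=\pi^{-1}\int_0^\pi X\,d\psi$.

Let $R=\sqrt{(\lambda^2+\omega_1^2)(\lambda^2+\omega_2^2)}$. We describe the medium by the finite positive measure $P$ on $(0,\pi]$ given by

$$dP=\frac{\pi\omega_2}{2K}\,\frac{\lambda\,d\mu}{R}\quad(\theta<\pi),\qquad P(\{\pi\})=P_\infty=\frac{\pi\omega_2}{2K}\,\varepsilon_\infty .\tag{4}$$

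With $D=1-k^2\operatorname{sn}^2y\operatorname{sn}^2v$, Eq. (3) gives

$$\lambda^2+\omega^2=\frac{\omega_1^2D}{\operatorname{cn}^2y\,\operatorname{dn}^2v},\qquad R=\frac{\omega_1\omega_2\operatorname{dn}y}{\operatorname{cn}^2y}.$$

It follows that Eqs. (2) become

$$B=\frac{2K}{\pi}\int\frac{\operatorname{dn}y\operatorname{dn}v}{D}\,dP,\qquad \sigma_A=\sigma_0+\frac{2K}{\pi}\int\frac{\operatorname{cn}y\operatorname{dn}y}{D\operatorname{sn}y}\,dP .\tag{5}$$

The mass at $\theta=\pi$ contributes $\omega\varepsilon_\infty$ to $B$ and nothing to $\sigma_A$, as required.

The addition theorems for $\operatorname{dn}$, $\operatorname{sn}$ and Jacobi's zeta function $Z$ [18] give

$$\frac{\operatorname{dn}y\operatorname{dn}v}{D}=\frac{\operatorname{dn}(y+v)+\operatorname{dn}(y-v)}{2},\tag{6}$$

$$\frac{\operatorname{cn}y\operatorname{dn}y}{D\operatorname{sn}y}=\frac{\operatorname{cn}y\operatorname{dn}y}{\operatorname{sn}y}+Z(y)-\frac{Z(y+v)+Z(y-v)}{2}.$$

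We now insert the Fourier series [18]

$$\operatorname{dn}x=\frac{\pi}{2K}\Big[1+2\sum_{j\ge1}\frac{\cos(j\pi x/K)}{\cosh j\ell}\Big],\qquad Z(x)=\frac{\pi}{K}\sum_{j\ge1}\frac{\sin(j\pi x/K)}{\sinh j\ell}.$$

These converge uniformly, so we can integrate term by term:

$$B=\int dP+2\sum_{j\ge1}\frac{\cos j\psi}{\cosh j\ell}\int\cos j\theta\,dP,\tag{7}$$

$$\sigma_A=\sigma_0+\int h\,dP-2\sum_{j\ge1}\frac{\cos j\psi}{\sinh j\ell}\int\sin j\theta\,dP.\tag{8}$$

Here $h(\theta)=(2K/\pi)[\operatorname{cn}y\operatorname{dn}y/\operatorname{sn}y+Z(y)]$. This function is the band average of the second kernel in (5), so it is nonnegative. It is continuous on $(0,\pi]$ and behaves as $2/\theta$ near zero. We set $h(0)=+\infty$.

#### 2.2.2 The Kramers-Kronig relations as a discrete Hilbert transform

For every integer $j$, define

$$E_j=\cosh(j\ell)\,\langle\omega\varepsilon_A\cos j\psi\rangle,\qquad S_j=-\sinh(j\ell)\,\langle\sigma_A\cos j\psi\rangle .\tag{9}$$

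These numbers involve only frequencies inside the band. According to (7) and (8),

$$z_j\equiv E_j+iS_j=\int e^{ij\theta}\,dP(\theta).\tag{10}$$

The measure $P$ vanishes for negative angles, just as a causal response vanishes for negative times. This suggests applying the discrete Hilbert transform [19], which we write as

$$(\mathcal Hx)_j=\frac2\pi\sum_{m=1,3,5,\dots}\frac{x_{j+m}-x_{j-m}}{m}.$$

For $x_j=e^{ij\theta}$, the right-hand side is $ie^{ij\theta}$ times the square-wave series $\frac4\pi\sum_{m\text{ odd}}\frac{\sin m\theta}{m}$. The partial sums of this series are uniformly bounded. They tend to $1$ on $(0,\pi)$ and vanish at $\pi$. Dominated convergence then gives $(\mathcal Hz)_j=i[z_j-(-1)^jP_\infty]$. Taking real and imaginary parts, we obtain the following relations.

**Result 1.** *For every relaxational medium and every band,*

$$E_j-(-1)^jP_\infty=(\mathcal HS)_j,\qquad S_j=-(\mathcal HE)_j .\tag{11}$$

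These relations have the same form as those of [5], but they require no extrapolation. Together with (7) and (8), they give $\varepsilon_A-\varepsilon_\infty$ from the conductivity on the band, and $\sigma_A-\langle\sigma_A\rangle$ from the permittivity on the band. An additive constant must remain free in each case, because $\varepsilon_\infty$ does not affect $\sigma_A$ and $\sigma_0$ does not affect $\varepsilon_A$.

### 2.3 Constraints on measured parameters

We now suppose that both parameters are given on the band, and form the Hermitian Toeplitz matrices

$$T_n=[z_{j-m}]_{0\le j,m\le n},\qquad U_n=\Big[\frac{z_{j-m+1}-z_{j-m-1}}{2i}\Big]_{0\le j,m<n}.$$

For a relaxational medium, these are the moment matrices of the positive measures $dP$ and $\sin\theta\,dP$. They are therefore positive semidefinite.

The converse is the trigonometric moment problem on an arc [20]. Suppose that all $T_n$ and $U_n$ are positive semidefinite. By Herglotz's theorem, the $z_j$ are the moments of a unique positive measure $P$ on the circle. The same theorem applied to $U_n$ shows that $\sin\theta\,dP$ is positive, so $P$ is carried by $[0,\pi]$.

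If in addition $\langle\sigma_A\rangle\ge\int h\,dP$, then $P$ has no mass at zero and $\int dP/\theta<\infty$. Equation (4) then defines admissible $\mu$ and $\varepsilon_\infty$, and we take $\sigma_0=\langle\sigma_A\rangle-\int h\,dP$. By (7) and (8), this medium has the same cosine coefficients as the data, and so it reproduces them.

**Result 2.** *Two continuous real functions $\sigma_A$ and $\varepsilon_A$ on a band belong to a relaxational medium if and only if all $T_n$ and $U_n$ are positive semidefinite and the measure which they determine satisfies $\int h\,dP\le\langle\sigma_A\rangle$.*

Note that each $n$ gives a test with no truncation error. If the errors on $\sigma_A$ and $B$ have root mean square at most $\eta$ in the variable $\psi$, the error on $z_j$ is at most $\eta e^{|j|\ell}$. The norm of a Toeplitz matrix is at most the sum of the moduli of its diagonal values. Consequently, an eigenvalue of the measured $T_n$ or $U_n$ below $-\eta\sum_{|j|\le n}e^{|j|\ell}$ excludes every relaxational medium.

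### 2.4 Optimal accuracy in the presence of measurement errors

We fix $\omega_1\le a<b\le\omega_2$, and ask how well $\Delta\sigma=\sigma_A(b)-\sigma_A(a)$ can be deduced from the permittivity. We choose units such that $\langle B\rangle\le1$, and suppose that the measured function $\tilde B$ satisfies $|\tilde B-B|\le\delta$ on the band. The optimal error is

$$\rho(\delta)=\inf_\Phi\ \sup_{\gamma,\tilde B}\ |\Phi(\tilde B)-\Delta\sigma| .\tag{12}$$

The supremum is over all relaxational media and data satisfying these two conditions. The infimum is over all methods $\Phi$, linear or not.

According to (2) and (4),

$$\Delta\sigma=\int f\,dP,\qquad f(\theta)=\frac{2K}{\pi\omega_2}\,\frac{(b^2-a^2)\,\lambda R}{(\lambda^2+a^2)(\lambda^2+b^2)}.\tag{13}$$

By (8), $f$ is a sine series with exponentially decreasing coefficients. Thus $f=g\sin\theta$, where $g$ is smooth, even and $2\pi$-periodic. We have $\lambda\sim\omega_1K\theta/\pi$ near $0$ and $\lambda\sim\pi\omega_2/[K(\pi-\theta)]$ near $\pi$, which gives

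$$g(0)=\frac{2K^2}{\pi^2}\,\frac{\omega_1^2(b^2-a^2)}{a^2b^2},\qquad g(\pi)=\frac{2K^2}{\pi^2}\,\frac{b^2-a^2}{\omega_2^2}.\tag{14}$$

#### 2.4.1 Upper and lower bounds

Let $\|\cdot\|$ be the maximum norm on $[0,\pi]$. Let $e_n(u)$ be the distance, in this norm, from a function $u$ to the cosine polynomials of degree at most $n$. We use the duality between polynomial approximation and measures with equal moments, as was done in statistics by Lepski, Nemirovski and Spokoiny [21] and by Cai and Low [22].

To a polynomial $p=\sum_{j=0}^np_j\cos j\theta$, we associate the weight $W_p=\sum_{j=0}^np_j\cosh(j\ell)\cos j\psi$. Equation (10) and Parseval's identity give

$$\langle BW_p\rangle=\int p\,dP,\qquad \langle|W_p|\rangle\le\langle W_p^2\rangle^{1/2}\le\|p\|\cosh n\ell .\tag{15}$$

Take for $p$ the best approximation of $f$, so that $\|p\|\le2\|f\|$, and use the method $\Phi(\tilde B)=\langle\tilde BW_p\rangle$. Since $\int dP=\langle B\rangle\le1$, we obtain, for all $n$ and $\delta$,

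$$\rho(\delta)\le e_n(f)+2\delta\,\|f\|\cosh n\ell .\tag{16}$$

For the lower bound, Chebyshev's alternation theorem provides $n+2$ points $\theta_i$ at which $f-p$ equals $\pm e_n(f)$, with alternating signs. Let $Q$ be the signed measure with masses proportional to $1/\prod_{m\ne i}(\cos\theta_i-\cos\theta_m)$ at these points. The masses alternate in sign. They define a divided difference of order $n+1$, so $Q$ annihilates the cosine polynomials of degree at most $n$.

We normalize $Q$ to have total variation $2$. Its positive and negative parts $P_\pm$ then have mass $1$, and $|\int f\,dQ|=2e_n(f)$. By (7), the corresponding functions $B_\pm$ satisfy

$$|B_+-B_-|\le4\sum_{j>n}\frac1{\cosh j\ell}<\frac{8e^{-n\ell}}{e^\ell-1}.$$

If $\delta$ is at least half the last expression, the data $(B_++B_-)/2$ are compatible with both media. Every method then makes an error of at least $e_n(f)$ on one of them. If one of the points is $\theta=0$, we move it slightly; the inequality above is strict, so the conclusion follows by continuity. Thus

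$$\rho(\delta)\ge e_n(f)\qquad\text{whenever}\qquad\delta\ge\frac{4e^{-n\ell}}{e^\ell-1}.\tag{17}$$

Note that these two media are finite networks of resistors and capacitors.

#### 2.4.2 The limit of small errors

Bernstein [23] proved that the error of the best uniform approximation of $|x|$ on $[-1,1]$ by polynomials of degree $n$ is asymptotic to $\beta/n$. The constant is $\beta=0.280169\ldots$ [24]. By symmetry, the best approximation of $\sin\theta$ on $[0,\pi]$ is a polynomial in $\cos^2\theta$. Setting $x=\sin\theta$, we therefore have $e_n(\sin)\sim\beta/n$.

The extension to functions with several corners is classical [25], and we give a short derivation for our case. If $G$ is smooth, even and periodic, repeated integration by parts gives

$$\frac1\pi\int_0^\pi G\sin\theta\,\cos m\theta\,d\theta=-\frac{G(0)+(-1)^mG(\pi)}{\pi m^2}+O(m^{-4}).\tag{18}$$

In particular, $e_n(G\sin)=O(n^{-3})$ when $G(0)=G(\pi)=0$.

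Let $g_*=\max[g(0),g(\pi)]$. The function $g(0)\cos^2(\theta/2)+g(\pi)\sin^2(\theta/2)$ has degree one, is bounded by $g_*$, and equals $g$ at both ends. Multiplying it by the best approximation of $\sin\theta$ gives

$$e_n(f)\le g_*\,e_{n-1}(\sin)+O(n^{-3}).$$

Conversely, consider

$$f_\pi(\theta)=\sin^2(\theta/2)\,f(\theta)+\cos^2(\theta/2)\,f(\pi-\theta).\tag{19}$$

Applying the same combination to the best approximation of $f$ shows that $e_{n+1}(f_\pi)\le e_n(f)$. Also, $f_\pi=G\sin\theta$ with $G(0)=G(\pi)=g(\pi)$. It follows that

$$e_n(f)\ge g(\pi)\,e_{n+1}(\sin)-O(n^{-3}).$$

Exchanging the two weights in (19) gives the same bound with $g(0)$. Thus $e_n(f)\sim\beta g_*/n$.

Finally, let $L=\ln(1/\delta)$. In (16) we take $n=\lfloor(L-2\ln L)/\ell\rfloor$, which makes the second term $O(L^{-2})$. In (17) we can take $n=L/\ell+O(1)$. Both bounds are then asymptotic to $\beta g_*\ell/L$, and (14) gives our main estimate.

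**Result 3.** *For every band and every $a<b$ in it, as $\delta\to0$,*

$$\rho(\delta)\sim\frac{2\beta KK'}{\pi}\,\frac{M}{\ln(1/\delta)},\qquad M=(b^2-a^2)\max\Big(\frac{\omega_1^2}{a^2b^2},\frac1{\omega_2^2}\Big).\tag{20}$$

*This accuracy is attained asymptotically by the linear formula $\langle\tilde BW_p\rangle$.*

This result has three further properties.

First, it also holds for relative errors, $|\tilde B-B|\le\delta B$. Indeed, $k'\le\operatorname{dn}\le1$, so (5) and (6) give $2Kk'/\pi\le B/\langle B\rangle\le2K/\pi$. In both bounds, $\delta$ only changes by a constant factor.

Second, $O(\ln(1/\delta))$ frequencies suffice. Replace the band average by the mean over the $2n$ points $\psi_i=(i-\frac12)\pi/2n$. This rule is exact for cosine polynomials of degree less than $4n$, so the bound on $W_p$ in (15) is unchanged. Only the harmonics of $B$ of order at least $3n$ are treated inexactly, and they add $O(e^{-2n\ell})$ to (16).

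Third, when $ab\ge\omega_1\omega_2$, which includes the case of the whole band, the lower bound does not rely on media of unbounded conductivity. Construct $Q$ for the function $\sin\theta$ and the degree $n+1$, and average it with its image under $\theta\to\pi-\theta$. The measure $Q'=(1-\cos\theta)Q$ has total variation at most $2$ and annihilates the cosine polynomials of degree at most $n$. Moreover,

$$\Big|\int f\,dQ'\Big|=\Big|\int f_\pi\,dQ\Big|=2g(\pi)\,e_{n+1}(\sin)+O(n^{-3}),$$

and here $g(\pi)=g_*$. We can therefore use the two parts of $Q'$ in the lower bound. Since $(1-\cos\theta)h$ is bounded, we can choose $\sigma_0$ so that both media have the same $\langle\sigma_A\rangle$, independent of $n$.

#### 2.4.3 Similar limit for the permittivity

Let $\omega_0^2=\omega_1\omega_2$ and $\hat\omega=\omega_0^2/\omega$. The transformation $\hat\gamma(s)=s\,\gamma(\omega_0^2/s)$ maps the class (1) onto itself, and gives

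$$\hat\sigma_A(\hat\omega)=\omega_0^2\,\varepsilon_A(\omega),\qquad \hat B(\hat\omega)=\omega_0^2\,\sigma_A(\omega)/\omega .$$

The map $\omega\to\hat\omega$ is $\psi\to\pi-\psi$, so it preserves the band and its average. The number $M$ is unchanged when $(a,b)$ is replaced by $(\hat b,\hat a)$. Consequently, (20) is also the optimal error on $\varepsilon_A(a)-\varepsilon_A(b)$, when $\langle\sigma_A/\omega\rangle\le1$ and $\sigma_A/\omega$ is measured with precision $\delta$.

## 3 Applications

The error (20) is a worst case over all media. We now examine the uncertainty around two particular media discussed in [5].

### 3.1 First example

Bédard and Destexhe rejected, on grounds of causality, a model of Miceli et al. [4] in which the conductivity varies while the permittivity is constant. If this behavior is only required on a band, causality does not exclude it. Consider

$$\gamma(s)=\varepsilon_cs+A\sqrt{1+\Omega^2/s^2},\qquad 0<\Omega<\omega_1,\quad A,\varepsilon_c>0 .$$

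The square root is the geometric mean of $s+\Omega^2/s$ and $1/s$. It is therefore holomorphic with positive real part for $\operatorname{Re}s>0$, and the medium is causal and passive. On the band, $\varepsilon_A=\varepsilon_c$ exactly, while $\sigma_A=A\sqrt{1-\Omega^2/\omega^2}$ with $A$ arbitrary. Thus the error (12) would be infinite over all passive media, and a restriction such as (1) is necessary.

For relaxational media, the rejection holds on every band and can be made quantitative. Choose units such that $\langle\omega\varepsilon_c\rangle=1$, and suppose that $|B-\omega\varepsilon_c|\le\delta$. A constant permittivity corresponds to a unit mass at $\theta=\pi$, so (9) and (10) give $E_0\le1+\delta$ and $E_0+E_1\le\delta(1+\cosh\ell)$. The positivity of $T_1$ gives

$$S_1^2\le E_0^2-E_1^2\le2E_0(E_0+E_1).$$

Since $\Delta\sigma=\int g\sin\theta\,dP\le\|g\|S_1$, we obtain

$$0\le\Delta\sigma\le\|g\|\sqrt{2\delta(1+\delta)(1+\cosh\ell)} .\tag{21}$$

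The order $\sqrt\delta$ cannot be improved. Moving the unit mass to $\pi-\vartheta$ changes $B$ by $O(\vartheta^2)$, and gives $\Delta\sigma\sim g(\pi)\vartheta$.

### 3.2 Second example

We now consider $\gamma_\alpha(s)=s^\alpha$ with $0<\alpha<1$. The case $\alpha=1/2$ is the Warburg admittance associated with ionic diffusion. Here $d\mu=\pi^{-1}\sin(\pi\alpha)\,\lambda^{\alpha-1}d\lambda$. Since $d\theta=(\pi\omega_2/K)\,d\lambda/R$, we have

$$dP_\alpha=w\,d\theta,\qquad w=\frac{\sin\pi\alpha}{2\pi}\,\lambda^\alpha\asymp\tan^\alpha(\theta/2).$$

The sign $\asymp$ means that the ratio lies between two positive constants. In this section, constants may depend on $\alpha$, $a$, $b$ and the band.

Let $\rho_\alpha(\delta)$ be the supremum of $|\Delta\sigma-\Delta\sigma_\alpha|$ over relaxational media with $|B-B_\alpha|\le\delta$ on the band. We will use the Fejér polynomials

$$F_n(\theta)=\frac{\sin^2(n\theta/2)}{n^2\sin^2(\theta/2)}=\frac1n\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)\cos m\theta .$$

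**Upper bound.** Let $r_m=1/\max(n,|m|)^2$ and $\Lambda_n(\theta)=\sum_{m\in\mathbb Z}r_me^{im\theta}$. We have $|\Lambda_n|\le5/n$, and

$$4\sin^2(\theta/2)\,|\Lambda_n|\le\sum_m|r_{m+1}-2r_m+r_{m-1}|\le 8/n^3 .$$

Thus $|\Lambda_n|\le(C/n)\min[1,(n\theta)^{-2}]$ on $[0,\pi]$. By (18), the function

$$f(\theta)+\frac1\pi\big[g(0)\Lambda_n(\theta)+g(\pi)\Lambda_n(\pi-\theta)\big]$$

has cosine coefficients $O(m^{-4})$ for $m>n$. It therefore differs by $O(n^{-3})$ from its partial sum $p$ of degree $n$, and $\|p\|\le C$.

The polynomial $\Psi_n=n^{-3}\sum_{m=1}^nm^2F_m$ satisfies $\Psi_n\asymp\min[1,(n\theta)^{-2}]$. For $n\theta\le\pi$, this follows from $4/\pi^2\le F_m\le1$. For $n\theta>\pi$, it follows from

$$n\ge\sum_{m=1}^n\sin^2\frac{m\theta}2\ge\frac n2-\frac1{4\sin(\theta/2)}\ge\frac n4 .$$

Consequently $|f-p|\le q$, where $q=(C/n)[\Psi_n(\theta)+\Psi_n(\pi-\theta)]$ is a cosine polynomial of degree less than $n$. Since $w\le C(\pi-\theta)^{-\alpha}$, we have $\int q\,dP_\alpha=O(n^{\alpha-2})$. Applying (15) to both $p$ and $q$ gives

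$$|\Delta\sigma-\Delta\sigma_\alpha|\le\Big|\int p\,d(P-P_\alpha)\Big|+\int q\,d(P+P_\alpha)\le2\int q\,dP_\alpha+C\delta\cosh n\ell .$$

With $n=\lfloor L/2\ell\rfloor$, the right-hand side is $O(L^{\alpha-2})$.

**Lower bound.** For even $n$, let

$$H_n(\theta)=F_n(\pi-\theta)\cos2n\theta=\frac1n\sum_{|m|<n}(-1)^m\Big(1-\frac{|m|}n\Big)\cos(2n+m)\theta .$$

The inequality $\sin^2(n\theta/2)\le|\sin(n\theta/2)|\le(n/2)\sin\theta$ gives $nF_n(\pi-\theta)\le\tan(\theta/2)$. Since $F_n\le F_n^\alpha$, it follows that $n^\alpha|H_n|\le\tan^\alpha(\theta/2)$. Thus, for a small $\kappa>0$ independent of $n$, the density $w+\kappa n^\alpha H_n$ lies between $0$ and $2w$ and defines a relaxational medium.

This perturbation leaves $E_0,\dots,E_n$ unchanged, and changes every other $E_j$ by at most $\pi\kappa/2$. By (7), it changes $B$ by $O(e^{-n\ell})$. On the other hand, (18) gives

$$\int_0^\pi fH_n\,d\theta=-\frac1n\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)\frac{g(\pi)+(-1)^mg(0)}{(2n+m)^2}+O(n^{-4}).$$

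The term in $g(\pi)$ has modulus at least $g(\pi)/9n^2$. The term in $g(0)$ is $O(n^{-3})$, because it is $1/n$ times the alternating sum of a sequence of total variation $O(n^{-2})$. For large $n$, $\Delta\sigma$ therefore changes by at least a constant times $n^{\alpha-2}$. We can choose an even $n=L/\ell+O(1)$ for which $B$ changes by at most $\delta$, and the two bounds match.

**Result 4.** *For $0<\alpha<1$, as $\delta\to0$,*

$$\rho_\alpha(\delta)\asymp[\ln(1/\delta)]^{\alpha-2}.\tag{22}$$

In particular, the uncertainty for the Warburg admittance is of exact order $[\ln(1/\delta)]^{-3/2}$.

## 4 Discussion

In this paper, we have studied the Kramers-Kronig relations for data restricted to a finite band and known with finite precision. For relaxational media, the Hilbert transform pair of Bédard and Destexhe [5] has an exact counterpart on every band, Eq. (11). Its optimal accuracy is given by Eq. (20). The lower bound applies to every method, including the prediction of one part of the response from relaxations fitted to the other [11, 12].

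The logarithmic law contrasts with the power-law bound of [9]. In that study, both parts of the response are measured and the target lies outside the band. Here, only one part is measured, and the error is logarithmic even inside the band. The exponential damping in (7) is of the kind known for truncated Hilbert transforms [26], and leaves only about $\ln(1/\delta)/\ell$ usable cosine moments. The conductivity depends on sine moments, which cosine moments approximate slowly near $\theta=0$ and $\theta=\pi$. The limit is thus set by relaxations far below and far above the measured frequencies.

Equation (20) also bears on the design of experiments. For a wide band, its prefactor is close to $\beta M\ln(4\omega_2/\omega_1)$, and $M\le\max(\omega_1^2/a^2,\,b^2/\omega_2^2)$. A margin of one decade on each side of $[a,b]$ therefore makes $M$ at most $10^{-2}$. By comparison, halving the leading term through precision alone requires replacing $\delta$ by $\delta^2$. At a given finite precision, the bounds (16) and (17) should be used in place of the asymptotic formula.

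The two examples show that the uncertainty depends on the medium. It is of order $\sqrt\delta$ around a constant permittivity, but remains logarithmic for the Warburg law proposed for neural tissue [3, 5]. For power laws, we have determined the order of the error but not its constant.

Finally, our results concern linear media of the form (1), and do not cover resonant or active responses. The test of Section 2.3 cannot detect an electrode artifact that leaves the total admittance relaxational. We have not applied it to experimental data. Doing so for the measurements [1–4] would require error bounds on the measured band, and no extrapolation beyond it.

## References

1. S. Gabriel, R. W. Lau and C. Gabriel, *Phys. Med. Biol.* **41**, 2251 (1996).
2. N. K. Logothetis, C. Kayser and A. Oeltermann, *Neuron* **55**, 809 (2007).
3. J.-M. Gomes et al., *Biophys. J.* **110**, 234 (2016).
4. S. Miceli, T. V. Ness, G. T. Einevoll and D. Schubert, *eNeuro* **4**, ENEURO.0291-16.2016 (2017).
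5. C. Bédard and A. Destexhe, Kramers-Kronig relations and the properties of conductivity and permittivity in heterogeneous media, arXiv:1801.00461.
6. G. W. Milton, D. J. Eyre and J. V. Mantese, *Phys. Rev. Lett.* **79**, 3062 (1997).
7. A. Dienstfrey and L. Greengard, *Inverse Problems* **17**, 1307 (2001).
8. P. Triverio and S. Grivet-Talocia, *IEEE Trans. Adv. Packag.* **31**, 579 (2008).
9. Y. Grabovsky and N. Hovsepyan, On feasibility of extrapolation of the complex electromagnetic permittivity function using Kramer-Kronig relations, arXiv:2009.12441.
10. R. M. Fuoss and J. G. Kirkwood, *J. Am. Chem. Soc.* **63**, 385 (1941).
11. B. A. Boukamp, *J. Electrochem. Soc.* **142**, 1885 (1995).
12. P. Agarwal, M. E. Orazem and L. H. García-Rubio, *J. Electrochem. Soc.* **142**, 4159 (1995).
13. Y. Grabovsky, Reconstructing Stieltjes functions from their approximate values: a search for a needle in a haystack, arXiv:2101.02775.
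14. F. R. Schwarzl, *Rheol. Acta* **8**, 6 (1969).
15. W. I. Jay and M. Saccardi, Kernel transformations and bounds for smeared spectral functions, arXiv:2606.19503.
16. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).
17. G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
18. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Sections 16.17, 16.23 and 17.4.
19. S. C. Kak, *Proc. IEEE* **58**, 585 (1970).
20. M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).
21. O. Lepski, A. Nemirovski and V. Spokoiny, *Probab. Theory Relat. Fields* **113**, 221 (1999).
22. T. T. Cai and M. G. Low, *Ann. Statist.* **39**, 1012 (2011).
23. S. Bernstein, *Acta Math.* **37**, 1 (1914).
24. R. S. Varga and A. J. Carpenter, *Constr. Approx.* **1**, 333 (1985).
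25. A. F. Timan, *Theory of Approximation of Functions of a Real Variable* (Pergamon, 1963), Chapter 7.
26. R. Alaifari, L. B. Pierce and S. Steinerberger, Lower bounds for the truncated Hilbert transform, arXiv:1311.6845.
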